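\documentclass[a4paper, 12pt]{article}

\usepackage[margin = 2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\angled}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\| #1 \|_\infty}

\title{Fluid limits, sharp error bounds and an asymptotically\\optimal index policy for partial service queues}
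\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We study a many-server queue with preemption in which tasks leave at their deadlines, even during service, and keep the service received. Service requirements and patience times have an arbitrary joint law with finite mean patience. A fluid limit was recently obtained for the preemptive Last-Come-First-Served (LCFS) policy. We treat all priority policies under which receiving service never improves the priority of a task, subject to continuity and a condition on ties. They include Earliest-Deadline-First (EDF), Least-Attained-Service and Least-Laxity-First. We prove that the fluid limit exists, is unique, and converges to equilibrium whenever the equilibrium is unique. With Poisson arrivals and $N$ servers, the service that a task receives in steady state differs from its fluid prediction by at most $\sqrt{2 / (\pi N)}$ in relative $L^1$ error. This holds for every such policy, load and law, and the constant cannot be lowered. The predicted equivalence of EDF and LCFS follows. Finally, for any nondecreasing Lipschitz reward and any information available on arrival, we construct an index that does not depend on the arrival rate or on $N$ and is asymptotically optimal at every load. The proofs rest on a pathwise $L^1$ contraction.
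\end{abstract}

\section{Introduction}
\label{sec: introduction}

In a \emph{partial service queue}, a task leaves when its patience runs out, whether or not it is being served, and it benefits from the service obtained so far. Charging lots for electric vehicles are the leading example. When such a system is overloaded, policies differ mainly in how they divide the capacity among tasks. This raises two questions: what does a given policy deliver to each task, and which policy is best? We answer the first for a broad class of policies and the second to leading order in the number of servers. The service requirement and patience of a task may be dependent in any way.

We describe a policy by a rank, which may depend on the characteristics of a task, its attained service and its time in the system. The servers work on the tasks of lowest rank. The policy is \emph{monotone} if the rank is nondecreasing in the attained service. Fluid models suggest that in a large system a task is served when its rank is below a constant threshold. This predicts that the task leaves with an amount of service $S^*$ that depends only on its own characteristics. If $S^N$ is the amount that it really receives in steady state, with $N$ servers and Poisson arrivals, then we show that
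\begin{equation}
\label{eq: main estimate}
E|S^N - S^*| \leq \sqrt{\frac{2}{\pi N}}\, E[S^*]
\end{equation}
for every monotone policy, every load and every $N$. The same method gives the transient fluid limit and its long-term behavior for general stationary arrivals. We then show that nothing is lost asymptotically by restricting attention to monotone policies, because one of them is asymptotically optimal among all nonanticipating policies.

\subsection{Background and motivation}

The fluid limit of the First-Come-First-Served (FCFS) many-server queue with general distributions is due to Kaspi and Ramanan \cite{kaspi2011}, and to Kang and Ramanan \cite{kang2010} when there is abandonment. Atar, Biswas and Kaspi \cite{atar2018} treated nonpreemptive EDF. In these papers service is never interrupted and is independent of the patience. Even so, passing from the fluid limit to the steady state is delicate, as explained by Atar, Kang, Kaspi and Ramanan \cite{atar2021}. Moyal and Perry \cite{moyal2022} raised the problem of removing the independence assumption. Fluid limits with dependence are known for sharing disciplines, by the work of Gromoll, Robert and Zwart \cite{gromoll2008} and Aveklouris, Vlasiou and Zwart \cite{aveklouris2022}.

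For priority policies in partial service queues, threshold equilibria were computed from postulated fluid models by Zeballos, Ferragut and Paganini \cite{zeballos2019} and by Ferragut, Goldsztajn and Paganini \cite{ferragut2025}. These models predict that LCFS, which needs no deadline information, delivers the same service as EDF. Our starting point is the paper of Goldsztajn, Paganini and Ferragut \cite{source}, which supports the LCFS half of this prediction. It shows that the subsequential limits of the LCFS queue solve a transport equation whose solutions all converge to one fixed point. That analysis uses the fact that, under LCFS, older tasks do not affect newer ones. This fails for EDF and for the other standard policies.

Asymptotically optimal priority rules are known mainly for Markovian models, such as the $c\mu / \theta$ rule of Atar, Giat and Shimkin \cite{atar2010}. Whittle's index \cite{whittle1988} gives a general recipe. However, its asymptotic optimality requires indexability and a global attractor, and either can fail; see Weber and Weiss \cite{weber1990} and Verloop \cite{verloop2016}. The policies in \cite{hong2023, goldsztajn2024} avoid the second condition, but they are built from the solution of a relaxed problem for the given capacity and are not fixed priority rules. For tasks with known sizes and deadlines, Yu, Xu and Tong \cite{yu2016} proved that Whittle's policy is asymptotically optimal in light traffic. The recent preprint \cite{fairness2026} designs asymptotically optimal charging policies for a weighted logarithmic utility.

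This paper adds the following to the literature.
\begin{enumerate}
\item \emph{Policies.} We prove existence and uniqueness of the fluid limit for all monotone policies. No densities or hazard rates are needed.

\item \emph{Long-term behavior.} A unique equilibrium is always a global attractor, and the fluid limit then holds uniformly over time.

\item \emph{Error bounds.} We prove \eqref{eq: main estimate} with the best constant for each $N$, and exponential bounds for the threshold with the best exponent. In particular, EDF and LCFS are asymptotically equivalent task by task.

\item \emph{Optimal control.} We define an index of attained service and time in the system for every joint law. Its reward is within $O(N^{-1/2})$ of the optimum at all loads, with no indexability or attractor hypothesis.
\end{enumerate}

Instead of analyzing a transport equation, we follow individual tasks. Their attained service satisfies an inequality of the kind found by Hilpert \cite{hilpert1989} for hysteresis operators. Summing it over tasks shows that the queue is an $L^1$ contraction, in line with the principle of Crandall and Tartar \cite{crandall1980} for conservative and order-preserving maps. The index is constructed with the lattice argument of Topkis \cite{topkis1978}. Our results do not cover nonpreemptive service, or ranks that decrease with service. An example of the latter is Shortest-Remaining-Processing-Time, studied in a related model by Dong and Ibrahim \cite{dong2021}.

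\subsection{Organization of the paper}

Section \ref{sec: model} describes the model and Section \ref{sec: results} states the results. We prove the fluid limit in Section \ref{sec: fluid limit}, study the long-term behavior in Section \ref{sec: long term} and analyze the index policy in Section \ref{sec: index}. Sample paths are constructed in Appendix \ref{app: construction}.

\subsection{Notation and terminology}

We write $\R_+ \defeq [0, \infty)$, $\angled{f}{m} \defeq \int f dm$, and $|B|$ for the Lebesgue measure of $B \subset \R$. A Poisson random variable with mean $\nu$ is denoted by $\Pi_\nu$, and
\begin{equation*}
\gamma_N \defeq \frac{E(\Pi_N - N)^+}{N} = \frac{N^N e^{-N}}{N!} \leq \frac{1}{\sqrt{2 \pi N}}.
\end{equation*}
Let $\calK$ be the set of nondecreasing $1$-Lipschitz functions on $\R_+$ that vanish at zero. It is compact and metrizable under locally uniform convergence. For a Lipschitz function $x$ we fix the version $\dot x(t) \defeq \limsup_n n[x(t + 1/n) - x(t)]$ of its derivative. We use two standard facts.
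\begin{enumerate}
\item[(F1)] We have $\dot x = 0$ a.e.\ on each level set of $x$, and $x^+$ has derivative $\ind{x > 0}\dot x$ a.e.

\item[(F2)] If $x^n \to x$ in $\calK$, then $\int f \dot x^n dt \to \int f \dot x dt$ for all integrable $f$.
\end{enumerate}

\section{Model description}
\label{sec: model}

Each task has a \emph{mark} $z$ in a standard Borel space. The mark determines the service requirement $b(z)$ and the patience $c(z)$, which are Borel functions with values in $(0, \infty]$. It may also carry other data, such as a class. Formally, a task is a triple $j = (a_j, z_j, x_j^0)$, where $a_j \in \R$ is the arrival time and $x_j^0 \in \R_+$ is the service attained before time zero. We write $b_j \defeq b(z_j)$ and $c_j \defeq c(z_j)$, and require that $x_j^0 \leq b_j$, with $x_j^0 = 0$ if $a_j \geq 0$.

The \emph{window} of task $j$ is $W_j \defeq [a_j, a_j + c_j) \cap \R_+$. A \emph{path} for task $j$ is a function $x_j \in x_j^0 + \calK$ such that $x_j \leq b_j$ and $\dot x_j = 0$ a.e.\ outside $W_j$. It represents the attained service. The task is \emph{present} at time $t$ if $t \in W_j$ and $x_j(t) < b_j$.

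A policy is given by a real Borel function $R(z, x, y)$, defined for $0 \leq x < b(z)$ and $0 \leq y < c(z)$. This is the \emph{rank} of a task with attained service $x$ and time in the system $y$. We let $R_j(t, x) \defeq R(z_j, x, t - a_j)$. A \emph{threshold} is a Borel function $\theta : \R_+ \to [-\infty, \infty]$. The path $x_j$ \emph{follows} $\theta$ if, at almost all times $t$ when the task is present,
\begin{equation}
\label{eq: follows}
\dot x_j(t) = 1 \quad \text{if} \quad R_j(t, x_j(t)) < \theta(t), \qquad \dot x_j(t) = 0 \quad \text{if} \quad R_j(t, x_j(t)) > \theta(t).
\end{equation}

A \emph{population} is a measure $m$ on the space of tasks such that $m\{j : a_j \leq t\} < \infty$ for all $t$. The next definition serves for both the stochastic and the fluid system.

\begin{definition}
\label{def: schedule}
A \emph{schedule} for the population $m$ with capacity $N$ consists of a threshold $\theta$ and paths $x_j$, jointly Borel in $(j, t)$, with the following properties.
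\begin{enumerate}
\item[(a)] The path $x_j$ follows $\theta$ for $m$-almost every $j$.

\item[(b)] For almost every $t$, the total rate $U(t) \defeq \int \dot x_j(t) m(dj)$ satisfies $U(t) \leq N$, with equality if $\theta(t) < \infty$.
\end{enumerate}
\end{definition}

If $m$ is a counting measure, then this is the usual preemptive priority queue with $N$ servers, where tied tasks may share servers. In this case we may and will take $\theta(t)$ to be the $N$th smallest rank of a present task, or infinity if fewer than $N$ tasks are present. Indeed, (b) rules out a smaller threshold, and under a larger one exactly the $N$ tasks of lowest rank are served.

\subsection{Limiting regime and standing assumptions}

Let $G$ be the law of the mark of an arriving task. Inside expectations, $z$ denotes a mark with law $G$, and $b$ and $c$ stand for $b(z)$ and $c(z)$. Let $F(z, y)$ be the set of values that $x \mapsto R(z, x, y)$ takes more than once, which is empty by convention if $y \notin [0, c(z))$. Also, let $F_j(t) \defeq F(z_j, t - a_j)$.

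\begin{assumption}
\label{ass: monotone}
The policy is \emph{monotone}, which means the following.
\begin{enumerate}
\item[(a)] The rank $R(z, x, y)$ is continuous and nondecreasing in $x$.

\item[(b)] For each $q \in \R$, the set $\{(z, y) : q \in F(z, y)\}$ is null for $G(dz) dy$.
\end{enumerate}
\end{assumption}

Condition (b) excludes ties that would leave the policy unspecified, as with a constant rank. It holds if $R$ is strictly increasing in $x$. Since $F(z, y)$ is countable by (a), it can always be enforced by adding an independent atomless label to the rank.

Table \ref{tab: policies} lists some monotone policies. There LAS, LLF and LLR stand for Least-Attained-Service, Least-Laxity-First and Least-Laxity-Ratio; the last two require $b < \infty$. Class priorities combined with any of these rules are monotone as well.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Policy & Rank $R$ & Service $S^q$ under a constant threshold $q$ \\
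\hline
LCFS & $y$ & $b \wedge c \wedge q^+$ \\
EDF & $c - y$ & $b \wedge c \wedge q^+$ \\
LAS & $x$ & $b \wedge c \wedge q^+$ \\
FCFS & $-y$ & $b \wedge c \wedge (c + q)^+$ \\
LLF & $(c - y) - (b - x)$ & $b \wedge c \wedge (b + q)^+$ \\
LLR & $(c - y) / (b - x)$ & $b \wedge c \wedge (q^+ b)$ \\
\hline
\end{tabular}
\caption{Examples. The last column follows from \eqref{eq: follows}; compare \cite{zeballos2019, ferragut2025}.}
\label{tab: policies}
\end{table}

A population $m$ is \emph{regular} if $m\{j : q \in F_j(t)\} = 0$ for all $q \in \R$ and $t \geq 0$. We denote by $m^N$ the random counting measure of the tasks in the system with $N$ servers.

\begin{assumption}
\label{ass: regime}
We have $E[c] < \infty$, and $m^N$ is the sum of two independent parts.
\begin{enumerate}
\item[(a)] There is a stationary and ergodic point process $\calR$ on $\R$ with intensity $\lambda \in (0, \infty)$. The arrival times are the nonnegative points of $\calR$ divided by $N$. The marks are i.i.d.\ with law $G$ and independent of $\calR$.

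\item[(b)] The initial tasks form a Poisson process with intensity $N m_0$. Here $m_0$ is any finite and regular population of tasks with $a_j < 0$ and $c_j < \infty$, possibly null.
\end{enumerate}
\end{assumption}

Thus $E[m^N] = N m$, where $m \defeq m_0 + \lambda \ind{a \geq 0} da\, G(dz)$. This population is regular by (b) of Assumption \ref{ass: monotone}. The next result is proved in Appendix \ref{app: construction}.

\begin{proposition}
\label{prop: schedules}
Schedules exist for every capacity if the population is regular or a counting measure. In the latter case, the paths are unique if the sets $F_j(t)$ are pairwise disjoint for almost every $t$. This holds almost surely for $m^N$ if $\calR$ is Poisson.
\end{proposition}

We let $x_j^N$, $\theta^N$ and $U^N$ be the paths, threshold and total rate of a schedule for $m^N$ with capacity $N$. If there are several schedules, then our results hold for every measurable choice. Sums over $j$ range over the tasks of $m^N$.

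\section{Statements of main results}
\label{sec: results}

\begin{definition}
A solution of the \emph{fluid problem} is a schedule for $m$ with capacity one. We denote its paths, threshold and total rate by $x_j$, $\theta$ and $U$.
\end{definition}

Our results compare $x_j^N$ with $x_j$ task by task. They imply limits for the state descriptors
\begin{equation*}
\bar\mu_t^N \defeq \frac{1}{N} \sum_{j : t \in W_j} \delta_{(z_j, x_j^N(t), t - a_j)} \quad \text{and} \quad \mu_t \defeq \int \ind{t \in W_j} \delta_{(z_j, x_j(t), t - a_j)} m(dj).
\end{equation*}
A \emph{test function} is a bounded Borel function $\phi(z, x, y)$ that is Lipschitz in $x$, uniformly in $(z, y)$. Unlike the descriptor of \cite{source}, these measures record the marks and retain completed tasks until their windows close; see Remark \ref{rem: completed}.

\subsection{Fluid limit}

\begin{theorem}
\label{the: fluid limit}
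The fluid problem has a solution, and its paths are unique for $m$-almost every task. For each $T \geq 0$,
\begin{equation}
\label{eq: fluid limit}
\lim_{N \to \infty} \frac{1}{N} E\bigg[\sup_{t \leq T} \sum_j |x_j^N(t) - x_j(t)|\bigg] = 0.
\end{equation}
If $\calR$ is Poisson, then the expression under the limit is at most $2 \gamma_N T$ for all $N$. Moreover, $\angled{\phi}{\bar\mu_t^N} \to \angled{\phi}{\mu_t}$ in $L^1$ for each $t \geq 0$ and test function $\phi$.
\end{theorem}

The proof applies without change when $m^N$ is Poisson with intensity $N m$ for any regular $m$. This covers arrival rates and mark distributions that vary over time.

\subsection{Long-term behavior}

Equilibria correspond to constant thresholds. We prove the next lemma in Appendix \ref{app: construction}.

\begin{lemma}
\label{lem: constant thresholds}
Let $q \in [-\infty, \infty]$. For $G$-almost every $z$, a task with mark $z$ that arrives at time zero has a unique path $X^q(z, \cdot)$ following the constant threshold $q$. This path is nondecreasing in $q$. If $q_n \to q$ monotonically, then $X^{q_n}(z, \cdot) \to X^q(z, \cdot)$ uniformly for $G$-almost every $z$.
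\end{lemma}

Define the service received and the capacity used under threshold $q$ as
\begin{equation*}
S^q(z) \defeq X^q(z, c(z)) \quad \text{and} \quad L(q) \defeq \lambda E[S^q].
\end{equation*}
By the lemma, $L$ increases continuously from $L(-\infty) = 0$ to the load $\rho \defeq \lambda E[b \wedge c]$. The \emph{equilibrium thresholds} are the finite solutions of $L(q) = 1$, together with $q = \infty$ if $\rho \leq 1$. They form a nonempty interval $[q_-, q_+] \subset (-\infty, \infty]$. We fix $\theta_*$ in this interval and let $S^* \defeq S^{\theta_*}$. Almost surely, $S^*$ does not depend on this choice, since $S^q$ is monotone in $q$ and $L$ is constant on the interval. Let $x_j^*$ be a path of task $j$ that follows $\theta_*$, and define
\begin{equation*}
\angled{\phi}{\mu_\infty} \defeq \lambda E\bigg[\int_0^c \phi\big(z, X^{\theta_*}(z, y), y\big) dy\bigg].
\end{equation*}

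We say that \emph{the equilibrium is unique} if $X^{q_-} = X^{q_+}$ for $G$-almost every mark. This holds for every policy if $\rho < 1$. It holds for LCFS, EDF, LAS and LLR if $\rho > 1$, because $L$ is concave on $\R_+$ for these policies. Each equilibrium threshold yields a fixed point of the fluid problem, so the hypothesis of the next theorem is necessary for a global attractor.

\begin{theorem}
\label{the: attractor}
If the equilibrium is unique, then for every initial population $m_0$,
\begin{gather*}
\lim_{t \to \infty} \int \ind{t \in W_j} \big(1 \wedge \norm{x_j - x_j^*}\big) m(dj) = 0, \\
\lim_{N, t \to \infty} \frac{1}{N} E\bigg[\sum_{j : t \in W_j} 1 \wedge \norm{x_j^N - x_j^*}\bigg] = 0,
\end{gather*}
where $N$ and $t$ grow at any relative speed. In the same senses, $\angled{\phi}{\mu_t}$ converges to $\angled{\phi}{\mu_\infty}$ for each test function, and so does $\angled{\phi}{\bar\mu_t^N}$ in $L^1$. Furthermore,
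\begin{equation}
\label{eq: uniform}
\lim_{N \to \infty} \sup_{t \geq 0} \frac{1}{N} E\bigg[\sum_{j : t \in W_j} 1 \wedge |x_j^N(t) - x_j(t)|\bigg] = 0.
\end{equation}
\end{theorem}

Suppose now that $\calR$ is Poisson. The number of open windows is an $M/G/\infty$ queue with service times of finite mean, and the system regenerates when this queue empties. Hence, there is a steady state that does not depend on the initial condition. We let $S^N$ be the service with which a typical task leaves in steady state, considered jointly with its mark $z$ and with $S^* = S^*(z)$. We write $\theta^N$, with no time argument, for the stationary threshold. The next theorem does not require the equilibrium to be unique.

\begin{theorem}
\label{the: steady state}
If $\calR$ is Poisson, then the following bounds hold for all $N \geq 1$.
\begin{enumerate}
\item[(a)] We have $E(S^* - S^N)^+ \leq \gamma_N E[S^*]$ and $E(S^N - S^*)^+ \leq \gamma_N E[S^*]$. Thus,
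\begin{equation*}
E|S^N - S^*| \leq 2 \gamma_N E[S^*] \leq \sqrt{\frac{2}{\pi N}}\, E[S^*].
\end{equation*}

\item[(b)] Let $H(\ell) \defeq \ell - 1 - \log \ell$ and $q \in \R$. Then
\begin{align*}
P(\theta^N < q) &\leq e^{-N H(L(q))} \quad \text{if} \quad L(q) \leq 1, \\
P(\theta^N > q) &\leq e^{-N H(L(q))} \quad \text{if} \quad L(q) \geq 1.
\end{align*}
\end{enumerate}
For each $N$, the constants $\gamma_N$ and $2 \gamma_N$ are the smallest ones valid for all monotone policies, loads and laws. Also, $H$ cannot be replaced by a larger function.
\end{theorem}

The first part of the next corollary is the equivalence predicted in \cite{ferragut2025}. The second part compares these policies with all others, including those that know the future.

\begin{corollary}
\label{cor: equivalence}
Suppose that $\calR$ is Poisson. Let $S^N$ and $\tilde S^N$ be the services of the same task under any two of LCFS, EDF and LAS, run on the same input. Then
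\begin{equation*}
E|S^N - \tilde S^N| \leq 4 \gamma_N E[S^*], \quad \text{where} \quad S^* = b \wedge c \wedge \theta_*.
\end{equation*}
Moreover, let $S$ be any random variable with $0 \leq S \leq b \wedge c$ and $\lambda E[S] \leq 1$. Then $E[u(S^N)] \geq (1 - \gamma_N) E[u(S)]$ for all continuous, concave and nondecreasing $u$ with $u(0) = 0$.
\end{corollary}

\subsection{Asymptotically optimal index policy}

Suppose that $\calR$ is Poisson and the system starts empty. A task with mark $z$ that leaves with service $s$ earns a reward $v(z, s)$, where $v$ is Borel and
\begin{equation*}
v(z, 0) = 0 \quad \text{and} \quad 0 \leq v(z, s') - v(z, s) \leq \Lambda (s' - s) \quad \text{for all} \quad s \leq s'.
\end{equation*}
When a task arrives, the scheduler sees $k = k(z)$, a Borel function of the mark with values in a standard Borel space. It may be the whole mark, the patience, a class, a noisy prediction or nothing.

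We call the elements of $\calK$ \emph{plans}. Under plan $Y$, a task receives $Y(y)$ units of service in its first $y$ units of time unless it departs earlier, so it leaves with service $b \wedge Y(c)$.

\begin{definition}
\label{def: admissible}
Consider any random assignment of paths to the tasks of $m^N$ with total rate at most $N$, and let $S_i$ be the final service of the $i$th arriving task. This policy is \emph{admissible} if $S_i = b_i \wedge Y_i(c_i)$ for a random plan $Y_i$ such that $z_i$ and $(a_i, Y_i)$ are conditionally independent given $k(z_i)$. Its \emph{gain} per server is
\begin{equation*}
\limsup_{T \to \infty} \frac{1}{N T} E\bigg[\sum_{i : a_i \leq T} v(z_i, S_i)\bigg].
\end{equation*}
\end{definition}

This covers every scheduler that learns about $z_i$ only from $k(z_i)$ and from seeing the task depart. For such a scheduler, $Y_i$ is the service that the task would get if it never left, all else being equal.

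Suppose that service is sold at price $p \geq 0$, and consider the problem of a single task:
\begin{equation*}
J_{k, p}(Y) \defeq E\big[v(z, b \wedge Y(c)) - p\, (b \wedge Y(c)) \mid k\big], \qquad \Psi_k(p) \defeq \max_{Y \in \calK} J_{k, p}(Y).
\end{equation*}
Lemma \ref{lem: nested} shows that there is a pointwise greatest maximizer $Y_{k, p}$, and that it is nonincreasing in $p$. We define the \emph{index} as
\begin{equation*}
I(k, x, y) \defeq \sup \{p \in [0, \Lambda] : Y_{k, p}(y) > x\}, \quad \text{with} \quad \sup \emptyset \defeq 0.
\end{equation*}
It is the highest price at which the task would have bought more than $x$ units of service by age $y$. It does not depend on $\lambda$ or $N$. Whittle's index is based on the best action in the current state. This one is based on the best plan from the arrival time, which makes it nonincreasing in $x$.

The \emph{index policy} serves the tasks of highest index. To remove jumps and ties, we fix any $\varepsilon > 0$, give each task an independent label $\zeta$ that is uniform on $[0, 1]$, and use the rank
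\begin{equation}
\label{eq: index rank}
R((z, \zeta), x, y) \defeq - \varepsilon \zeta - \frac{1}{\varepsilon} \int_x^{x + \varepsilon} I(k(z), u, y) du.
\end{equation}

\begin{theorem}
\label{the: index}
Let $V \defeq \inf_{p \geq 0} \{p + \lambda E[\Psi_k(p)]\}$. For all $\lambda$, $N$ and $\varepsilon$, every admissible policy has gain at most $V$. The index policy is admissible and has gain at least
\begin{equation*}
V - \Lambda \gamma_N - (1 + \lambda \Lambda) \varepsilon.
\end{equation*}
There is an instance in which no policy has gain greater than $V - \Lambda \gamma_N$.
\end{theorem}

The last term of the lower bound can be made arbitrarily small without affecting the others. For example, $\varepsilon = 1/N$ gives an optimality gap of at most $\Lambda / \sqrt{2 \pi N} + O(1/N)$ at every load.

\begin{remark}
The theorem also applies to maximizing the rate of completed tasks, provided that the conditional hazard rate $h(\cdot \mid k, c)$ of $b$ given $(k, c)$ exists and is bounded by $\Lambda$. Indeed, let $v(z, s) \defeq \int_0^s h(u \mid k, c) du$. For each plan,
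\begin{equation*}
E[v(z, b \wedge Y(c)) \mid k, c] = \int_0^{Y(c)} h(u \mid k, c) P(b > u \mid k, c) du = P(b \leq Y(c) \mid k, c),
\end{equation*}
so the gain of an admissible policy equals its completion rate per server.
\end{remark}

\section{Proof of the fluid limit}
\label{sec: fluid limit}

\subsection{Outline of the proof}

We serve the tasks of $m^N$ in two ways: with the true threshold $\theta^N$ and with the deterministic fluid threshold $\theta$. In the second system the tasks do not interact, but the total rate $Q^N$ respects the capacity only on average. Section \ref{sub: comparison} gives the inequality that bounds the growth of the $L^1$ distance between the two systems by $|Q^N - E Q^N|$. Section \ref{sub: fluctuations} bounds this fluctuation.

\subsection{Comparison inequality}
\label{sub: comparison}

A threshold $\theta$ is \emph{generic} for task $j$ if $\theta(t) \notin F_j(t)$ for almost every $t$. By Fubini's theorem, a deterministic threshold is generic for almost every task of a regular population. Since $E[m^N] = N m$, it is almost surely generic for all tasks of $m^N$.

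\begin{lemma}
\label{lem: comparison}
Let $x$ and $x'$ be paths of task $j$ that follow $\theta$ and $\theta'$. For almost every $t$,
\begin{equation}
\label{eq: pointwise}
\frac{d}{dt}(x - x')^+ > 0 \quad \text{implies} \quad \theta(t) > \theta'(t) \quad \text{or} \quad \theta(t) = \theta'(t) \in F_j(t).
\end{equation}
If either threshold is generic for $j$, then for almost every $t$,
\begin{equation}
\label{eq: comparison}
\frac{d}{dt}(x - x')^+ \leq \ind{\theta > \theta'} (\dot x - \dot x') \leq \ind{\theta > \theta'}.
\end{equation}
In particular, at most one path follows a generic threshold.
\end{lemma}

\begin{proof}
We discard null sets of times. By (F1), a positive derivative in \eqref{eq: pointwise} means that $x > x'$ and $\dot x > \dot x'$. Then $\dot x > 0$, so $t \in W_j$ and $x' < x < b_j$. Thus, the task is present under both paths. Since $\dot x > 0$ and $\dot x' < 1$, it follows from \eqref{eq: follows} and the monotonicity of the rank that
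\begin{equation*}
\theta'(t) \leq R_j(t, x'(t)) \leq R_j(t, x(t)) \leq \theta(t).
\end{equation*}
This proves \eqref{eq: pointwise}, which gives \eqref{eq: comparison} on $\{\theta \leq \theta'\}$. On $\{\theta > \theta'\}$, exchanging the paths in \eqref{eq: pointwise} shows that $(x' - x)^+$ has a nonpositive derivative. Then \eqref{eq: comparison} follows from the identity $(x - x')^+ = (x' - x)^+ + x - x'$.
\end{proof}

Now let $n$ be a population with two families of paths that follow $\theta$ and $\theta'$ and have total rates $U$ and $U'$. Suppose that one of the thresholds is generic for $n$-almost every task. Integrating \eqref{eq: comparison}, we see that $D(t) \defeq \int (x_j(t) - x_j'(t))^+ n(dj)$ satisfies
\begin{equation}
\label{eq: contraction}
D(t) - D(s) \leq \int_s^t \ind{\theta(u) > \theta'(u)} [U(u) - U'(u)] du \quad \text{for all} \quad s \leq t.
\end{equation}
Neither family needs to satisfy a capacity constraint.

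\subsection{Fluctuations of the input}
\label{sub: fluctuations}

\begin{lemma}
\label{lem: lln}
If $f \in L^1(m)$, then $\angled{f}{m^N} / N \to \angled{f}{m}$ in $L^1$. The same holds for the marked arrival process on the whole line, with limit $\lambda\, da\, G(dz)$.
\end{lemma}

\begin{proof}
The mean absolute error is at most $2 \angled{|f|}{m}$, so it suffices to consider a family of functions with dense linear span. For the initial tasks we take indicators and use the Poisson variance. For the arrivals we take $\ind{s < a \leq t, z \in A}$. The number of arrivals in $(s, t]$ divided by $N$ converges to $\lambda (t - s)$ in $L^1$ by the ergodic theorem. Given this number, the count of marks in $A$ is binomial, and the claim follows.
\end{proof}

\begin{lemma}
\label{lem: poisson}
Let $Q$ be the sum of a function $0 \leq f \leq 1$ over the points of a Poisson process, and suppose that $E[Q] = N \ell < \infty$. Then
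\begin{equation*}
E[e^{s Q}] \leq e^{N \ell (e^s - 1)} \quad \text{for all} \quad s \in \R, \qquad E(Q - N)^+ \leq N \ell \gamma_N \quad \text{if} \quad \ell \leq 1.
\end{equation*}
If $\ell = 1$, then also $E(N - Q)^+ \leq N \gamma_N$.
\end{lemma}

\begin{proof}
Keep each point independently with probability $f$. The number of points kept is distributed as $\Pi_{N \ell}$ and has conditional mean $Q$. By Jensen's inequality, $E\psi(Q) \leq E\psi(\Pi_{N \ell})$ for convex $\psi$, which gives the first bound. The function $\nu \mapsto E(\Pi_\nu - N)^+$ vanishes at zero, equals $N \gamma_N$ at $\nu = N$, and is convex because its derivative is $P(\Pi_\nu \geq N)$. This gives the second bound. If $\ell = 1$, then $E(N - Q)^+ = E(Q - N)^+$.
\end{proof}

\subsection{Remainder of the proof of Theorem \ref{the: fluid limit}}

\begin{proof}
Existence holds by Proposition \ref{prop: schedules}. Consider two solutions. Wherever $\theta > \theta'$, we have $\theta' < \infty$ and thus $U' = 1 \geq U$. By \eqref{eq: contraction}, $D$ is identically zero. Exchanging the solutions and using the continuity of paths proves uniqueness.

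Let $Q^N(t) \defeq \sum_j \dot x_j(t)$, which has mean $N U(t)$. Recall that $U^N \leq N$, with equality if $\theta^N < \infty$. Applying \eqref{eq: contraction} to $m^N$ in both directions, we obtain
\begin{equation}
\label{eq: pathwise}
\begin{split}
\sum_j |x_j^N(t) - x_j(t)| &\leq \int_0^t \Big[\ind{\theta^N > \theta} (U^N - Q^N) + \ind{\theta^N < \theta} (Q^N - U^N)\Big] du \\
&\leq \int_0^t \Big[\ind{\theta < \infty} (N - Q^N)^+ + (Q^N - N)^+\Big] du.
\end{split}
\end{equation}
Since $U \leq 1$, with equality if $\theta < \infty$, the last integrand is at most $|Q^N - N U|$. For almost every $u$, the mean of $|Q^N(u) / N - U(u)|$ is at most two and tends to zero by Lemma \ref{lem: lln}. Bounded convergence gives \eqref{eq: fluid limit}. If $\calR$ is Poisson, then the last integrand in \eqref{eq: pathwise} has mean at most $2 N \gamma_N$ by Lemma \ref{lem: poisson}.

Finally, by \eqref{eq: fluid limit}, replacing $x_j^N$ with $x_j$ changes $\angled{\phi}{\bar\mu_t^N}$ by an amount that vanishes in $L^1$. The resulting sum converges to $\angled{\phi}{\mu_t}$ by Lemma \ref{lem: lln}.
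\end{proof}

\begin{remark}
\label{rem: completed}
The descriptor of \cite{source} corresponds to functions $\phi(x, y) \ind{x < b}$. Suppose that $\calR$ is Poisson, $m_0 = 0$, $(b, c)$ has a density, and the policy is LCFS, EDF, LAS or FCFS. Then the limits of $\bar\mu_t^N$ in Theorems \ref{the: fluid limit} and \ref{the: attractor} extend to these functions. Indeed, by uniqueness of the schedule, $x_j^N = b_j \wedge \tilde x_j$, where $\tilde x_j$ is the path obtained by setting $b_j = \infty$. Given $(a_j, c_j)$, this path is independent of $b_j$. Hence,
\begin{equation*}
E\big[\bar\mu_t^N\{b - \delta < x < b\}\big] \leq \lambda E\Big[c \sup_u P(u < b < u + \delta \mid c)\Big].
\end{equation*}
The right-hand side vanishes as $\delta \to 0$, so the test functions $1 \wedge [(b - x)^+ / \delta]$ approximate $\ind{x < b}$ uniformly in $N$ and $t$.
\end{remark}

\section{Analysis of the long-term behavior}
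\label{sec: long term}

\subsection{Outline of the analysis}

We now compare the queue with a constant threshold $q$ and keep the indicator in \eqref{eq: contraction}. Suppose that $L(q) < 1$. While $\theta^N < q$, the queue works at full capacity, so the total amount by which tasks lag behind their reference paths decreases at a definite rate. While $\theta^N \geq q$, this amount cannot increase. Since it is nonnegative, the threshold can only rarely be below $q$. A symmetric argument applies when $L(q) > 1$.

\subsection{Steady-state bounds}

\begin{proof}[Proof of Theorem \ref{the: steady state}]
Fix $q \in (-\infty, \infty]$ and let $Q^q(t) \defeq \sum_{j : t \in W_j} \dot X^q(z_j, t - a_j)$. In steady state, this is the sum of a function with values in $[0, 1]$ over a Poisson process. Its mean is
\begin{equation*}
\lambda N E\bigg[\int_0^c \dot X^q(z, y) dy\bigg] = N L(q).
\end{equation*}
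Start from the empty system and apply \eqref{eq: contraction} in both directions over the first $n$ regeneration cycles. At their end, every task that has arrived has received its final service. Dividing by the elapsed time and letting $n \to \infty$, the renewal-reward theorem gives
\begin{align}
\lambda N E(S^q - S^N)^+ &\leq E\big[(Q^q - N) \ind{\theta^N < q}\big], \label{eq: deficit} \\
\lambda N E(S^N - S^q)^+ &\leq E\big[(N - Q^q) \ind{\theta^N > q}\big]. \label{eq: excess}
\end{align}
It follows from \eqref{eq: deficit} and Lemma \ref{lem: poisson} that
\begin{equation}
\label{eq: deficit bound}
E(S^q - S^N)^+ \leq \gamma_N E[S^q] \quad \text{if} \quad L(q) \leq 1.
\end{equation}
Taking $q = \theta_*$ proves the first bound in (a). For the second, take $q = \theta_*$ in \eqref{eq: excess}. The right-hand side is zero if $\theta_* = \infty$. Otherwise $\lambda E[S^*] = 1$, and the right-hand side is at most $N \gamma_N$ by Lemma \ref{lem: poisson}.

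For (b), let $\ell \defeq L(q) \leq 1$ and suppose that $A \defeq \{\theta^N < q\}$ has positive probability. The left-hand side of \eqref{eq: deficit} is nonnegative, so $E[Q^q \mid A] \geq N$. By Jensen's inequality and Lemma \ref{lem: poisson}, for all $s \geq 0$,
\begin{equation*}
P(A) e^{s N} \leq E[e^{s Q^q} \mathbf{1}_A] \leq e^{N \ell (e^s - 1)}.
\end{equation*}
Letting $s \to -\log \ell$ gives the first bound. The second follows in the same way from \eqref{eq: excess}, with $s \leq 0$.

To prove sharpness, let $b = \infty$, $c = 1$ and $\lambda > 1$, and let the rank be a label that is uniform on $[0, 1]$. Then $L(q) = \lambda q$ on $[0, 1]$ and $\theta_* = 1 / \lambda$. Tasks with label below $\theta_*$ have $S^* = 1$ and the others have $S^* = 0$. The numbers of present tasks of the two kinds are independent variables $\Pi_N$ and $\Pi_{(\lambda - 1) N}$. The first kind loses service at rate $(\Pi_N - N)^+$, so the first bound in (a) is an equality. The second kind is served at rate $(N - \Pi_N)^+ \wedge \Pi_{(\lambda - 1) N}$, whose mean tends to $N \gamma_N$ as $\lambda \to \infty$. Hence, none of the constants can be lowered. Finally, for $q \in (0, 1)$,
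\begin{equation*}
P(\theta^N < q) = P(\Pi_{N L(q)} \geq N) = 1 - P(\theta^N > q),
\end{equation*}
and Cram\'er's theorem shows that both exponents in (b) are attained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: equivalence}]
The three policies have the same $S^q$, and hence the same $S^*$. The first claim follows from the triangle inequality.

If $0 < \tau \leq \theta_*$, then $S^\tau = b \wedge c \wedge \tau$ and \eqref{eq: deficit bound} gives
\begin{equation*}
E[S^N \wedge \tau] \geq E[S^N \wedge S^\tau] \geq (1 - \gamma_N) E[S^\tau] \geq (1 - \gamma_N) E[S \wedge \tau].
\end{equation*}
If $\tau > \theta_*$, then $\lambda E[S^*] = 1$, so $E[S^N \wedge \tau] \geq (1 - \gamma_N) E[S^*] \geq (1 - \gamma_N) E[S \wedge \tau]$ as well. The second claim follows because $u(s) = \int (s \wedge \tau) \nu(d\tau)$ for a measure $\nu$ on $(0, \infty]$.
\end{proof}

\subsection{Global attractor}

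We return to general arrivals and treat the stochastic and fluid systems together. Let $\bar m^N \defeq m^N / N$, and let $N = \infty$ refer to the fluid solution, with $\bar m^\infty \defeq m$. Each system is then a schedule for $\bar m^N$ with capacity one. Limits as $N, t \to \infty$ include the value $N = \infty$.

For every bounded Borel function $f$, we have
\begin{equation}
\label{eq: joint lln}
\int \ind{t \in W_j} f(z_j, t - a_j) \bar m^N(dj) \to \lambda E\bigg[\int_0^c f(z, y) dy\bigg] \quad \text{in } L^1 \text{ as } N, t \to \infty.
\end{equation}
To see this, replace the initial tasks by the negative points of the marked arrival process. The mean absolute error is at most $\norm{f} (m_0\{a_j + c_j > t\} + \lambda E(c - t)^+)$, which vanishes as $t \to \infty$. After the replacement, the law of the left-hand side does not depend on $t$, and Lemma \ref{lem: lln} applies.

\begin{lemma}
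\label{lem: threshold}
Fix $q \in \R$ with $L(q) \neq 1$. Let $B \defeq \{u : \theta^N(u) < q\}$ if $L(q) < 1$, and $B \defeq \{u : \theta^N(u) > q\}$ if $L(q) > 1$. Then
\begin{equation*}
\beta(r) \defeq \limsup_{N, t \to \infty} E|B \cap [t - r, t]| = 0 \quad \text{for all} \quad r \geq 0.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\eta \defeq |1 - L(q)| / 2$ and choose $K > 0$ such that $\lambda E(c - K)^+ \leq \eta$. Define
\begin{align*}
Q(u) &\defeq \int \ind{u \in W_j} \dot X^q(z_j, u - a_j) \bar m^N(dj), \\
O(u) &\defeq \bar m^N\{j : u \in W_j,\ a_j \leq u - K\}, \\
e(u) &\defeq |Q(u) - L(q)| + (O(u) - \eta)^+.
\end{align*}
By \eqref{eq: joint lln}, $E[e(u)] \to 0$ as $N, u \to \infty$.

Fix $s > K$ and consider only the tasks with $a_j > s - K$. Let $x_j^q$ be their paths under the constant threshold $q$. Let $D(u)$ be the integral over these tasks of $(x_j^q(u) - x_j^N(u))^+$ if $L(q) < 1$, and of $(x_j^N(u) - x_j^q(u))^+$ if $L(q) > 1$. At a time $u \geq s$, the omitted tasks with open windows have mass at most $O(u)$. Hence, the reference paths of the retained tasks have total rate between $Q - O$ and $Q$. Their true paths have total rate at most one, and at least $1 - O$ if $\theta^N < \infty$. In both cases, the integrand in \eqref{eq: contraction} is at most
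\begin{equation*}
\mathbf{1}_B \big(-2 \eta + |Q - L(q)| + O\big) \leq -\eta \mathbf{1}_B + e.
\end{equation*}
Since $D(t) \geq 0$, we get $\eta |B \cap [s, t]| \leq D(s) + \int_s^t e(u) du$ for $t \geq s$.

Only the tasks with $s - K < a_j \leq s$ contribute to $D(s)$. Their mass $A(s)$ converges to $\lambda K$ in $L^1$, uniformly in $s > K$ by stationarity. By \eqref{eq: comparison}, $D(s) \leq A(s) |B \cap [s - K, s]|$. Therefore,
\begin{equation*}
(\eta + \lambda K) |B \cap [s, t]| \leq \lambda K |B \cap [s - K, t]| + K |A(s) - \lambda K| + \int_s^t e(u) du.
\end{equation*}
Set $s = t - r$, take expectations and let $N, t \to \infty$. This gives $\beta(r) \leq \kappa \beta(r + K)$ with $\kappa \defeq \lambda K / (\eta + \lambda K) < 1$. Since $\beta(r) \leq r$, iterating yields $\beta(r) \leq \kappa^n (r + n K) \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the: attractor}]
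Fix $r > 0$ and finite levels $q_1 < q_-$ and $q_2 > q_+$, except that $q_2 \defeq \infty$ if $q_+ = \infty$. Let $\tau$ be the amount of time in $[t - r, t + r]$ that $\theta^N$ spends outside $[q_1, q_2]$. By Lemma \ref{lem: threshold}, $E[\tau] \to 0$ as $N, t \to \infty$.

If $t > r$, $t \in W_j$ and $c_j \leq r$, then $a_j > 0$ and $W_j \subset [t - r, t + r]$. For such a task, \eqref{eq: comparison} gives
\begin{equation*}
x_j^{q_1} - \tau \leq x_j^N \leq x_j^{q_2} + \tau \quad \text{and} \quad x_j^{q_1} \leq x_j^* \leq x_j^{q_2}.
\end{equation*}
Thus, almost every task with $t \in W_j$ satisfies $1 \wedge \norm{x_j^N - x_j^*} \leq f(z_j) + 1 \wedge \tau$, where
\begin{equation*}
f(z) \defeq \ind{c(z) > r} + 1 \wedge \norm{X^{q_2}(z, \cdot) - X^{q_1}(z, \cdot)}.
\end{equation*}
By \eqref{eq: joint lln}, the mass of these tasks converges in $L^1$ to a constant, so the term $1 \wedge \tau$ contributes nothing in the limit. Using \eqref{eq: joint lln} again,
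\begin{equation*}
\limsup_{N, t \to \infty} E\bigg[\int \ind{t \in W_j} \big(1 \wedge \norm{x_j^N - x_j^*}\big) \bar m^N(dj)\bigg] \leq \lambda E[c f(z)].
\end{equation*}
Let $r \to \infty$, $q_1 \uparrow q_-$ and $q_2 \downarrow q_+$. The right-hand side tends to zero by Lemma \ref{lem: constant thresholds}, the uniqueness of the equilibrium and dominated convergence. This proves the first two limits. Together with \eqref{eq: joint lln}, they give the limits of the state descriptors. They also control the expression in \eqref{eq: uniform} for large $t$, and Theorem \ref{the: fluid limit} controls it on bounded intervals.
\end{proof}

\section{Analysis of the index policy}
\label{sec: index}

We first show that optimal plans are nested as the price varies. It follows that, under a constant threshold, the index policy makes each task track an optimal plan. Theorem \ref{the: steady state} then transfers the resulting reward to the system with $N$ servers.

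\subsection{Nested plans}

We fix a regular conditional law of $z$ given $k$ such that $E[c \mid k] < \infty$ for all $k$.

\begin{lemma}
\label{lem: nested}
The functional $J_{k, p}$ has a greatest maximizer $Y_{k, p}$. The value $Y_{k, p}(y)$ is Borel in $(k, p, y)$ and nonincreasing in $p$. Moreover, $Y_{k, 0}(y) = y$, and if $p > \Lambda$, then $b \wedge Y_{k, p}(c) = 0$ almost surely given $k$.
\end{lemma}

\begin{proof}
We omit $k$. By dominated convergence, $J_p$ is continuous on $\calK$, so its maximizers form a nonempty compact set. The integrand depends on the plan only through $Y(c)$, and therefore
\begin{equation*}
J_p(Y \vee Y') + J_p(Y \wedge Y') = J_p(Y) + J_p(Y').
\end{equation*}
Let $Y$ and $Y'$ be maximizers at prices $p \leq p'$. Since $J_p - J_{p'}$ is nondecreasing in the plan,
\begin{equation*}
J_p(Y \vee Y') - J_p(Y) = J_p(Y') - J_p(Y \wedge Y') \geq J_{p'}(Y') - J_{p'}(Y \wedge Y') \geq 0.
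\end{equation*}
Hence, $Y \vee Y'$ is a maximizer at price $p$. Taking $p = p'$, the running maxima of a dense sequence of maximizers converge to a greatest one. Taking $p < p'$ then gives $Y_{p'} \leq Y_p$.

By compactness, $Y_p(y) = \lim_n \max_Y \{Y(y) + n [J_p(Y) - \Psi(p)]\}$. All maxima may be replaced by suprema over a countable dense subset of $\calK$, which proves measurability. The plan $Y(y) = y$ is optimal at price zero because $v$ is nondecreasing. The last claim holds since $\Psi(p) \geq 0$ and $J_p(Y) \leq (\Lambda - p) E[b \wedge Y(c) \mid k]$.
\end{proof}

The index is Borel, bounded and nonincreasing in $x$, so the rank \eqref{eq: index rank} satisfies (a) of Assumption \ref{ass: monotone}. The values that it repeats, as $x$ ranges over $\R_+$, form a countable set determined by $(k, y)$ and shifted by $-\varepsilon \zeta$. Hence, (b) holds as well, with $(z, \zeta)$ as the mark.

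\begin{lemma}
\label{lem: tracking}
Let $p \in \R$, $\tilde p \defeq p - \varepsilon \zeta$ and $\sigma \defeq b \wedge Y_{k, \tilde p^+}(c)$. Under the rank \eqref{eq: index rank}, we have $\sigma - \varepsilon \leq S^{-p} \leq \sigma$ almost surely. If $p \leq 0$, then $S^{-p} = b \wedge c$ almost surely.
\end{lemma}

\begin{proof}
Let $I_\varepsilon(x, y)$ be the average of the index that appears in \eqref{eq: index rank}, so that
\begin{equation*}
0 \leq I(k, x + \varepsilon, y) \leq I_\varepsilon(x, y) \leq I(k, x, y) \leq \Lambda.
\end{equation*}
Under the threshold $-p$, a present task has rate one if $I_\varepsilon > \tilde p$ and rate zero if $I_\varepsilon < \tilde p$. If $\tilde p < 0$, then it is always served and $S^{-p} = b \wedge c = \sigma$. If $\tilde p > \Lambda$, then it is never served and $S^{-p} = 0 = \sigma$ almost surely.

The monotone map $p' \mapsto Y_{k, p'} \in \calK$ has countably many discontinuities, and $\tilde p$ is atomless and independent of $k$. So it remains to consider the case where $\tilde p \in (0, \Lambda)$ is a continuity point. Let $Y \defeq Y_{k, \tilde p}$.

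If $x > Y(y)$, then $Y_{k, p'}(y) < x$ for some $p' \in (0, \tilde p)$. Hence, $I_\varepsilon(x, y) \leq p' < \tilde p$ and the task is not served. If $x + \varepsilon < Y(y)$, then $Y_{k, p'}(y) > x + \varepsilon$ for some $p' \in (\tilde p, \Lambda)$. Hence, $I_\varepsilon(x, y) \geq p' > \tilde p$ and the task is served at unit rate if present. Since $0 \leq \dot Y \leq 1$, it follows from (F1) that
\begin{equation*}
(X^{-p} - Y)^+ \quad \text{and} \quad \big(b \wedge (Y - \varepsilon) - X^{-p}\big)^+
\end{equation*}
are nonincreasing on $[0, c]$. Both vanish at zero, and thus at $c$.
\end{proof}

\subsection{Remainder of the proof of Theorem \ref{the: index}}

\begin{proof}
\emph{Upper bound.} Consider an admissible policy and $p \geq 0$, and write $k_i \defeq k(z_i)$. Conditioning on $(a_i, Y_i, k_i)$ gives
\begin{equation*}
E\bigg[\sum_{a_i \leq T} \big(v(z_i, S_i) - p S_i\big)\bigg] = E\bigg[\sum_{a_i \leq T} J_{k_i, p}(Y_i)\bigg] \leq \lambda N T E[\Psi_k(p)].
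\end{equation*}
These tasks receive at most $N T$ units of service before time $T$. The mean service that they receive afterwards is at most $\lambda N \int_0^T E(c - u)^+ du = o(T)$. Thus, the gain is at most $p + \lambda E[\Psi_k(p)]$ for every $p \geq 0$.

\emph{Admissibility.} Modify the input of the index policy by setting $b_i = c_i = \infty$, while keeping $k_i$ and $\zeta_i$. The labels are independent and atomless. So in both systems, almost surely, the sets $F_j(t)$ are pairwise disjoint for almost every $t$. By the proof of Proposition \ref{prop: schedules}, the paths are then unique on every initial interval of time. Let $Y_i(y)$ be the service of task $i$ at time $a_i + y$ in the modified system. It depends on $z_i$ only through $k_i$. Until task $i$ attains its original requirement or patience, the modified schedule is also a schedule for the original input. Hence, $S_i = b_i \wedge Y_i(c_i)$.

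\emph{Lower bound.} By the renewal-reward theorem, the gain of the index policy equals $\lambda E[v(z, S^N)]$. Since $\lambda E[S^*] \leq 1$, Theorem \ref{the: steady state} implies that
\begin{equation*}
\lambda E[v(z, S^N)] \geq \lambda E[v(z, S^*)] - \lambda \Lambda E(S^* - S^N)^+ \geq \lambda E[v(z, S^*)] - \Lambda \gamma_N.
\end{equation*}
If $\rho \leq 1$, then $S^* = b \wedge c$ and $\lambda E[v(z, S^*)] = \lambda E[\Psi_k(0)] \geq V$. Suppose that $\rho > 1$ and let $p \defeq -\theta_*$. Then $\lambda E[S^*] = 1$, and $p > 0$ by the last claim of Lemma \ref{lem: tracking}. In the notation of that lemma, $p - \varepsilon \leq \tilde p^+ \leq p$. Because $\Psi_k$ is nonincreasing,
\begin{align*}
E[v(z, S^*)] &\geq E[v(z, \sigma)] - \Lambda \varepsilon = E[\Psi_k(\tilde p^+)] + E[\tilde p^+ \sigma] - \Lambda \varepsilon \\
&\geq E[\Psi_k(p)] + (p - \varepsilon) E[S^*] - \Lambda \varepsilon.
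\end{align*}
Multiplying by $\lambda$ gives $\lambda E[v(z, S^*)] \geq V - (1 + \lambda \Lambda) \varepsilon$, as required.

\emph{Sharpness.} Let $b = \infty$, $c = \lambda = 1$ and $v(z, s) = \Lambda s$. Then $\Psi_k(p) = (\Lambda - p)^+$ and $V = \Lambda$. At times $t \geq 1$, the number of open windows is distributed as $\Pi_N$. So no policy has gain greater than $\Lambda E[\Pi_N \wedge N] / N = V - \Lambda \gamma_N$.
\end{proof}

\appendix

\section{Construction of sample paths}
\label{app: construction}

This appendix uses Lemma \ref{lem: comparison}, whose proof does not rely on any existence result.

\subsection{Paths that follow a given threshold}

Fix a task $j$ and a threshold $\theta$. Let $\xi(t) \defeq \sup \{x \in [0, b_j) : R_j(t, x) < \theta(t)\}$, with $\xi(t) \defeq 0$ if this set is empty or $t \notin W_j$. The equation
\begin{equation*}
\dot x^n = 1 \wedge n (\xi - x^n)^+, \qquad x^n(0) = x_j^0,
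\end{equation*}
has a right-hand side that is Borel in $t$ and Lipschitz in $x^n$. Its unique solution is a path and is Borel in $(j, t)$. By comparison of scalar equations, it is nondecreasing in $n$ and in $\theta$. Let $x$ be the limit as $n \to \infty$.

We have $\dot x^n \to 1$ a.e.\ on $\{x < \xi\}$ and $\dot x^n \to 0$ a.e.\ on $\{x > \xi\}$. By (F2), $\dot x$ takes these values a.e.\ on the respective sets. Suppose that the task is present at time $t$. If $R_j(t, x(t)) < \theta(t)$, then $x(t) < \xi(t)$ by continuity of the rank. If $R_j(t, x(t)) > \theta(t)$, then $x(t) > \xi(t)$ or $x(t) = 0$, and (F1) covers the latter case. Thus, $x$ follows $\theta$.

\begin{proof}[Proof of Lemma \ref{lem: constant thresholds}]
The construction gives existence and monotonicity. Uniqueness follows from Lemma \ref{lem: comparison} and (b) of Assumption \ref{ass: monotone}. Let $x$ be the monotone limit of $X^{q_n}(z, \cdot)$. The convergence is uniform because the paths are $1$-Lipschitz and constant after $c(z) < \infty$. Suppose that, under $x$, the task is present at time $t$ with rank below $q$. Then under $X^{q_n}$ it is present with rank below $q_n$ for all large $n$. The same holds with ``above'' in place of ``below''. By (F2), $x$ follows $q$, so $x = X^q(z, \cdot)$ for almost every $z$.
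\end{proof}

\subsection{Existence of schedules}

Fix any population $m$ and capacity $N$. We use two standard results.

The first is the bathtub principle. Let $w$ be a function of the task with values in $[0, 1)$ and $m\{w > 0\} < \infty$. Then
\begin{equation}
\label{eq: bathtub}
\max \big\{\angled{w \alpha}{m} : 0 \leq \alpha \leq 1,\ \angled{\alpha}{m} \leq N\big\} = \int_0^1 \big(N \wedge m\{w > r\}\big) dr.
\end{equation}
Let $r_* \defeq \inf \{r \geq 0 : m\{w > r\} \leq N\} < 1$. A feasible $\alpha$ is optimal if and only if $\alpha = 1$ a.e.\ on $\{w > r_*\}$, $\alpha = 0$ a.e.\ on $\{w < r_*\}$, and $\angled{\alpha}{m} = N$ when $r_* > 0$. These are the conditions for equality in $\angled{w \alpha}{m} \leq N r_* + \angled{(w - r_*)^+}{m}$.

The second is the compactness of Young measures; see \cite{valadier1990}. Any sequence of Borel maps $j \mapsto x_j^n \in x_j^0 + \calK$ has a subsequence and a probability kernel $\nu_j(dx)$ on $x_j^0 + \calK$ such that $\hat m(dj, dx) \defeq m(dj) \nu_j(dx)$ satisfies
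\begin{equation}
\label{eq: young}
\liminf_{n \to \infty} \int f(j, x_j^n) m(dj) \geq \int f d\hat m
\end{equation}
for all Borel $f \geq 0$ that are lower semicontinuous in $x$. The integrals converge if $f$ is continuous in $x$ and dominated by an $m$-integrable function. If $m$ is a counting measure, then a diagonal argument lets us take each $\nu_j$ to be a point mass.

\begin{proof}[Proof of existence in Proposition \ref{prop: schedules}]
Define
\begin{equation*}
w_j(t, x) \defeq \frac{1}{1 + e^{R_j(t, x)}} \quad \text{if } t \in W_j \text{ and } x < b_j, \qquad w_j(t, x) \defeq 0 \quad \text{otherwise}.
\end{equation*}
As a function of $x$, this is nonincreasing, lower semicontinuous, and continuous except at $b_j$. We construct $x_j^n$ successively on intervals of length $1/n$, starting from $x_j^0$. Let $\tilde x_j^n(t) \defeq x_j^n(\lfloor n t \rfloor / n)$. The rates at time $t$ are given by the maximizer in \eqref{eq: bathtub} for the weights $w_j(t, \tilde x_j^n(t))$ that vanishes on $\{w = 0\}$ and is constant on $\{w = r_*\}$. Then $x_j^n \leq b_j + 1/n$, the rate vanishes outside $W_j$, and the total rate is at most $N$.

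Pass to a subsequence with limit $\hat m$. Apply \eqref{eq: young} to the continuous functionals $(x(t) - b_j)^+$, $\int_0^t \ind{u \notin W_j} \dot x du$ and $x(t) - x(s)$. It follows that $x$ is a path of task $j$ for $\hat m$-almost every $(j, x)$, and that $\int \dot x(t) d\hat m \leq N$ for almost every $t$.

Fix $T$ and let $\Gamma_j(x) \defeq \int_0^T w_j(t, x(t)) \dot x(t) dt$. We claim that if $x^n \to x$ in $x_j^0 + \calK$ and $\norm{\tilde x^n - x^n} \to 0$, then
\begin{equation*}
\int_0^T w_j(t, \tilde x^n(t)) \dot x^n(t) dt \to \Gamma_j(x).
\end{equation*}
On $\{t \leq T : x(t) \neq b_j\}$, the weights converge boundedly and (F2) applies. On the rest of $[0, T]$, the integral of $\dot x^n$ tends to zero by (F1) and (F2). This proves the claim. In particular, $\Gamma_j$ is continuous. By compactness of $\calK$, the difference between $\Gamma_j(x_j^n)$ and $\int_0^T w_j(t, \tilde x_j^n) \dot x_j^n dt$ tends to zero for each $j$. Both terms lie in $[0, T \ind{a_j \leq T}]$, so
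\begin{align*}
\int \Gamma_j(x) d\hat m &= \lim_{n \to \infty} \int_0^T \int_0^1 \big(N \wedge m\{j : w_j(t, \tilde x_j^n(t)) > r\}\big) dr dt \\
&\geq \int_0^T \int_0^1 \big(N \wedge \hat m\{(j, x) : w_j(t, x(t)) > r\}\big) dr dt.
\end{align*}
The inequality uses $w_j(t, \tilde x_j^n(t)) \geq w_j(t, x_j^n(t))$, followed by \eqref{eq: young} and Fatou's lemma.

Thus, for almost every $t$, the rates $\dot x(t)$ attain the maximum in \eqref{eq: bathtub} for the measure $\hat m$ and the weights $w_j(t, x(t))$. Let $r_*(t)$ be the associated level and $\theta(t) \defeq \log (1 / r_*(t) - 1) \in (-\infty, \infty]$. By the optimality conditions and Fubini's theorem, $\hat m$-almost every path follows $\theta$, and the total rate is $N$ when $\theta < \infty$. If $m$ is a counting measure, then each $\nu_j$ is a point mass by construction. If $m$ is regular, then $\nu_j$ is a point mass for almost every $j$ by the last claim of Lemma \ref{lem: comparison}. In both cases we obtain a schedule.
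\end{proof}

\subsection{Uniqueness for finite systems}

\begin{proof}[Proof of uniqueness in Proposition \ref{prop: schedules}]
Consider two schedules for a counting measure on an initial interval of time, and define
\begin{equation*}
D \defeq \sum_j (x_j - x_j')^+ \quad \text{and} \quad D' \defeq \sum_j (x_j' - x_j)^+, \quad \text{so that} \quad \dot D = \dot D' + U - U'.
\end{equation*}
Discarding a null set of times, suppose that $\dot D(t) > 0$. By \eqref{eq: pointwise}, either $\theta > \theta'$, or $\theta = \theta' \in F_i(t)$ for a task $i$ with $x_i > x_i'$. In both cases $\theta' < \infty$, so $U' = N \geq U$ and $\dot D'(t) > 0$. Applying \eqref{eq: pointwise} with the schedules exchanged rules out $\theta > \theta'$. It also shows that $\theta \in F_{i'}(t)$ for a task $i'$ with $x_{i'} < x_{i'}'$. This contradicts the disjointness of the sets $F_j(t)$. Hence, $D = 0$, and $D' = 0$ by symmetry.

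Finally, suppose that $m^N$ is Poisson. For fixed $t$, the mean number of ordered pairs of distinct tasks with $F_i(t) \cap F_j(t) \neq \emptyset$ is
\begin{equation*}
N^2 \int m\{j : F_j(t) \cap F_i(t) \neq \emptyset\}\, m(di).
\end{equation*}
This is zero because $F_i(t)$ is countable and $m$ is regular. Fubini's theorem completes the proof.
\end{proof}

\end{document}
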